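\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\bDiff}{\widetilde{\operatorname{Diff}}}
\newcommand{\hAut}{\operatorname{hAut}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Wh}{\operatorname{Wh}}
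\newcommand{\Str}{\mathcal{S}_{\partial}}
\newcommand{\Nor}{\mathcal{N}_{\partial}}
\newcommand{\Fib}{\mathfrak{F}}

\begin{document}

\title[Fibring cobordism classes over spheres]{Fibring oriented cobordism classes over spheres and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every oriented cobordism class of dimension $4m\geq20$ and signature zero has a nonzero multiple which fibres smoothly over $\s^{k}$, for each $k\leq 2m$, and that this fails for every $k>2m$. The signature was previously known to be the only rational obstruction for $k\leq8$, in dimensions at least $32$. The proof uses surgery to prescribe the characteristic numbers of block bundles whose fibres are homotopy equivalent to a quaternionic projective space, and identifies the single linear equation which decides whether such a block bundle is rationally a smooth bundle. As applications, we characterize the signature by bundles over any one base of dimension at most $2m$, and we construct connected manifolds whose bundles over a sphere detect every Pontryagin number other than the multiples of the signature.
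\end{abstract}

\keywords{Oriented cobordism, bundles over spheres, Pontryagin numbers, normal invariants, block diffeomorphisms, concordance embeddings}
\subjclass[2020]{Primary 57R75, 57R22; Secondary 57R67, 57R20, 57S05, 19D10}

\maketitle

\section{Introduction}

The problem of deciding which cobordism classes contain the total space of a smooth bundle over $\s^{k}$ goes back to Conner and Floyd \cite{CF65}. In oriented cobordism, the cases $k\leq4$ were studied by Burdick \cite{Bur66}, Neumann \cite{Neu71} and Kahn \cite{Kah84}. In this article we consider the problem for arbitrary $k$, modulo torsion.

Let $\Omega_{*}$ be the oriented cobordism ring, and let
\[
\Fib_{k}^{4m}\subseteq\Omega_{4m}\otimes\Q
\]
be the span of the total spaces of smooth oriented bundles over $\s^{k}$ with closed fibres. As usual in cobordism theory, manifolds need not be connected. Thus a class in $\Omega_{4m}$ maps into $\Fib_{k}^{4m}$ exactly when some nonzero multiple of it fibres over $\s^{k}$. By Novikov additivity, the signature vanishes on $\Fib_{k}^{4m}$. The question is whether anything else does.

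Frenck and Reinhold \cite[\S1.3 and Appendix~A]{Fre} raised this question for general $k$. They showed that there is no other obstruction when $k\leq8$ and $4m\geq32$, and obtained partial results for $k\geq9$. Our main result determines all $k$ for which there is no other obstruction.

\begin{theorem}\label{thm:main}
Let $m\geq5$ and $k\geq1$. Then
\[
\Fib_{k}^{4m}=\operatorname{Ker}\bigl(\sign\colon\Omega_{4m}\otimes\Q\to\Q\bigr)
\]
if and only if $k\leq 2m$.
\end{theorem}

The decisive case is $k=2m$, where base and fibre have the same dimension. We first construct block bundles and then decide which of them come from smooth bundles. For even $m$ the criterion is the following.

\begin{theorem}\label{thm:HP}
Let $a\geq3$, and let $N$ be a closed smooth manifold homotopy equivalent to $\HP^{a}$ with $p_{1}(N)\neq0$. Let $E$ be the total space of the block bundle classified by $\varphi\in\pi_{4a}(B\bDiff(N))$, and let $x$ generate $H^{4}(E;\Z)$. Then a nonzero multiple of $\varphi$ lifts to $\pi_{4a}(B\Diff(N))$ if and only if
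\[
\langle p_{2a}(E),[E]\rangle=(a^{2}-1)\,\langle x^{2a},[E]\rangle .
\]
\end{theorem}

The sphere in Theorem~\ref{thm:main} can be replaced by any base. This gives a converse, for a single base manifold, to the theorem of Chern, Hirzebruch and Serre \cite{CHS57} on the multiplicativity of the signature.

\begin{corollary}\label{cor:base}
Let $m\geq5$, and let $B$ be a closed connected oriented manifold with $1\leq\dim B\leq2m$. Every class in $\Omega_{4m}$ of signature zero has a nonzero multiple which fibres smoothly over $B$. Hence a rational linear combination of Pontryagin numbers which vanishes on all $4m$-dimensional bundles over $B$ is a multiple of the signature.
\end{corollary}

Below the threshold, one connected fibre suffices.

\begin{corollary}\label{cor:fibre}
Let $m\geq5$ and $1\leq k<2m$. There is a closed connected oriented manifold $M$ of dimension $4m-k$ such that every class in $\Omega_{4m}$ of signature zero has a nonzero multiple represented by a smooth $M$-bundle over $\s^{k}$. In particular, the Miller--Morita--Mumford class $\kappa_{f}$ is nonzero on $\pi_{k}(B\Diff^{+}(M))$ for every $f\in H^{4m}(BSO;\Q)$ which is not a multiple of the Hirzebruch class.
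\end{corollary}

\begin{remark}
It is known that $\Fib_{k}^{4m}=0$ for $3k>8m$; see \cite[Lemma~2.3]{Wie21} and \cite[Remark~1.1]{Fre}. For $2m<k\leq 8m/3$, Theorem~\ref{thm:main} shows that there are obstructions besides the signature, but we do not determine all of them. We also do not treat dimensions $12$ and $16$, which lie outside the range of Theorem~\ref{thm:KRW}.
\end{remark}

Our starting point is the argument by which Mandal and Sarkar \cite{MS26} construct $\OP^{2}$-bundles with nonzero $\widehat{\mathfrak A}$-genus. They write the surgery obstruction and the genus as linear forms in the coordinates of a normal invariant, show that the two forms are independent, and replace the resulting block bundle by a smooth one. This method originates with Krannich, Kupers and Randal-Williams \cite{KKR21}, and was developed for general fibres by Frenck \cite{Fre}. It produces fibre homotopy trivial bundles. On these, every monomial in the classes $p_{i}$ with $4i<k$ vanishes \cite[\S1]{Fre}, so they cannot prove Theorem~\ref{thm:main}.

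We extend the argument in three ways. First, we add one more linear form, which measures the twisting of the underlying fibration. Second, we let the Pontryagin classes of the fibre range over a Zariski dense set, so that this one form detects all the missing monomials. Third, we use fibres of the homotopy type of $\HP^{a}$, whose reduced Whitehead space is rationally trivial in the relevant degrees. Results of Goodwillie--Krannich--Kupers \cite{GKK} and Kupers--Randal-Williams \cite{KRW} then leave room for only one smoothing obstruction, which we identify by means of the Euler class.

\subsection*{Organization}
Section~\ref{sec:models} constructs the fibres and computes the Pontryagin numbers of their block bundles. Section~\ref{sec:obstr} treats the surgery obstruction and the smoothing obstruction. Theorems~\ref{thm:main} and~\ref{thm:HP} are proved in Section~\ref{sec:proofs}, and the two corollaries in Section~\ref{sec:appl}. Appendix~\ref{sec:app} contains two computations with the Hirzebruch class.

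\section{Surgery-theoretic preliminaries and the model fibres}\label{sec:models}

In this section we construct a large supply of fibres (Proposition~\ref{prop:dense}) and express the Pontryagin numbers of their block bundles through a few linear forms (Proposition~\ref{prop:numbers}).

Manifolds are smooth, and cohomology is rational unless indicated otherwise. We write $\mathcal L=1+\ell_{1}+\ell_{2}+\cdots$ for the total Hirzebruch class. The coefficient of $p_{i}$ in $\ell_{i}$ is nonzero, so $H^{*}(BSO)=\Q[\ell_{1},\ell_{2},\dots]$. We give $\ell_{i}$ weight $i$, and write $z[E]$ for the value of a class $z$ on the fundamental class of $E$. By Thom's theorem, the polynomials of weight $m$ form the dual space of $\Omega_{4m}\otimes\Q$.

We fix $m\geq5$ and set
\[
d=2m,\qquad a=\lfloor m/2\rfloor,\qquad b=m-a-1,\qquad j=d-4a .
\]
Thus $(b,j)=(a-1,0)$ for even $m$, and $(b,j)=(a,2)$ for odd $m$. In both cases $b$ is the largest integer with $4b<d$.

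Let $N$ be a compact simply connected $d$-manifold. A subscript $\partial$ means that the boundary is kept fixed. For $q\geq1$ there is the smooth surgery exact sequence of groups \cite[Chapter~10]{Wal99}
\begin{equation}\label{eq:surgery}
\cdots\to L_{d+q+1}(\Z)\to\Str(N\times\D^{q})\to\Nor(N\times\D^{q})\to L_{d+q}(\Z),
\end{equation}
where $\Nor(X)=[X/\partial X,G/O]$. In dimensions divisible by $4$, the surgery obstruction is the change of signature divided by $8$. Put
\[
\Gamma(N):=\pi_{d}\bigl(B\bDiff_{\partial}(N)\bigr).
\]
The identification $\Str(N\times\D^{q})\cong\pi_{q}(\hAut_{\partial}(N)/\bDiff_{\partial}(N))$ \cite[\S1]{WW01} gives an exact sequence
\begin{equation}\label{eq:block}
\Str(N\times\D^{d})\to\Gamma(N)\to\pi_{d-1}(\hAut_{\partial}(N))\to\Str(N\times\D^{d-1}).
\end{equation}

\subsection{The model fibres}
The fibres have the following form.

\begin{definition}
A \emph{model fibre} is a compact oriented $d$-manifold $N$, closed if $m$ is even, with a homotopy equivalence $h\colon N\to\HP^{a}$, such that $N$ has a handle decomposition consisting of one handle of each of the indices $0,4,\dots,4a$.
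\end{definition}

Let $x\in H^{4}(N;\Z)$ be the pullback of a fixed generator of $H^{4}(\HP^{a};\Z)$. Define $c_{i}\in\Q$ by $\ell_{i}(N)=c_{i}x^{i}$ for $0\leq i\leq a$, and put
\[
c(N):=(c_{1},\dots,c_{b})\in\Q^{b}.
\]
For even $m$ we orient $N$ so that $x^{a}[N]=1$. Then $c_{a}$ equals $\sigma:=\sign(N)$, which is $1$ for even $a$ and $0$ for odd $a$.

\begin{proposition}\label{prop:dense}
The points $c(N)$, for $N$ a model fibre, are Zariski dense in $\Q^{b}$.
\end{proposition}

\begin{proof}
We first construct closed manifolds $M\simeq\HP^{a}$, in the manner of Hsiang \cite{Hsi66}. For $\xi\in\widetilde{KO}(\HP^{a})$ write $\log\mathcal L(\xi)=\sum_{i=1}^{a}y_{i}x^{i}$. The map $\xi\mapsto(y_{1},\dots,y_{a})$ is additive and is a rational isomorphism. Since $[\HP^{a},BG]$ is finite, there is an integer $q\geq1$ such that every point of $(q\Z)^{a}$ comes from a normal invariant.

The source of the corresponding normal map has as its $\mathcal L$-class the pullback of
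\[
\mathcal L(\HP^{a})\exp\Bigl(-\sum_{i}y_{i}x^{i}\Bigr)
=1+\sum_{i=1}^{a}\bigl(R_{i}(y_{1},\dots,y_{i-1})-y_{i}\bigr)x^{i},
\]
where the $R_{i}$ are rational polynomials. The surgery obstruction therefore vanishes exactly when
\[
y_{a}=R_{a}(y_{1},\dots,y_{a-1})-R_{a}(0).
\]
If $q'$ is a sufficiently divisible multiple of $q$, the right-hand side lies in $q\Z$ for all $y_{1},\dots,y_{a-1}\in q'\Z$. As $4a\geq8$, each such choice gives a closed manifold $M\simeq\HP^{a}$. By Smale \cite{Sma62}, $M$ has a handle decomposition with one handle of each index $0,4,\dots,4a$. The map $(y_{1},\dots,y_{a-1})\mapsto(c_{1},\dots,c_{a-1})$ is a polynomial automorphism, so the resulting points are Zariski dense in $\Q^{a-1}$. This settles the case of even $m$.

Let $m$ be odd, so that $d=4a+2$. We must also vary $c_{a}$. Let $M^{\circ}$ be $M$ without its top handle. Then $M\times\D^{2}$ arises from $M^{\circ}\times\D^{2}$ by attaching a $4a$-handle along the sphere $S=\partial M^{\circ}\times\{0\}$, which has codimension two in the boundary.

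The Brieskorn knot $K_{r}=\Sigma(2,\dots,2,3,6r-1)\subset\s^{4a+1}$ has a Seifert manifold $V_{r}$ of signature $\pm8r$, and it is diffeomorphic to $\s^{4a-1}$ when $|bP_{4a}|$ divides $r$ \cite{Bri66}. For such $r$, tie $K_{r}$ into $S$ inside a small ball, and attach the handle along $S\mathbin{\#}K_{r}$ instead. Call the result $N$. The homotopy class of the attaching map is unchanged. Hence $N$ is a model fibre, and it has the same $c_{1},\dots,c_{a-1}$ as $M$.

The knotted sphere bounds the boundary connected sum of $M^{\circ}\times\{0\}$ and a pushed-in copy of $V_{r}$. Adding the core of the handle gives a closed submanifold $Z\subset N$ which represents a generator of $H_{4a}(N;\Z)$. The Euler class of its normal plane bundle comes from $H^{2}(N;\Z)=0$, so this bundle is trivial. Consequently
\[
\pm c_{a}=\sign(Z)=\sign(M)\pm8r .
\]
Thus, for each $M$, the number $c_{a}$ takes infinitely many values. Density in $\Q^{a}$ follows.
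\end{proof}

To a model fibre $N$ we associate a closed manifold $F\supseteq N$ and a retraction $\rho\colon F\to N$. For even $m$ let $F=N$. For odd $m$ let $F=N\cup_{\partial}N'$ be the double and $\rho$ the fold map. In the latter case $H^{*}(F,N)\cong H^{*}(N',\partial N')$ is concentrated in degrees congruent to $2$ modulo $4$. So in both cases $H^{4i}(F)\cong H^{4i}(N)$, and $\ell_{i}(F)=c_{i}x^{i}$, where we write $x$ for $\rho^{*}x$.

\subsection{Pontryagin numbers of block bundles}
An element of $\Gamma(N)$ is the pseudoisotopy class of a diffeomorphism $\varphi$ of $N\times\D^{d-1}$ which is the identity near the boundary. View $\D^{d-1}$ as a hemisphere of $\s^{d-1}$, extend $\varphi$ by the identity over $F\times\s^{d-1}$, and set
\[
E_{\varphi}:=(F\times\D^{d})\cup_{\varphi}(F\times\D^{d}).
\]
This is a closed oriented $4m$-manifold. If $\varphi$ comes from $\pi_{d}(B\Diff_{\partial}(N))$, it is a smooth $F$-bundle over $\s^{d}$.

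Identify $F$ with $F\times\{*\}$, for a point $*$ in the opposite hemisphere. The pair $(E_{\varphi},F)$ is $(d-1)$-connected. Hence $x$ extends uniquely to $E_{\varphi}$, and
\begin{equation}\label{eq:low}
\ell_{i}(E_{\varphi})=c_{i}x^{i}\qquad\text{for }i\leq b.
\end{equation}
Define
\[
t(\varphi):=x^{m}[E_{\varphi}],\qquad
s_{i}(\varphi):=(\ell_{i}\,x^{m-i})[E_{\varphi}]\quad\text{for }b+1\leq i\leq m .
\]
The block bundle over a $(d+1)$-sphere with three discs removed is a cobordism from $E_{\varphi}\sqcup E_{\psi}$ to $E_{\varphi+\psi}$, and $x$ extends over it. So $t$, the $s_{i}$ and all Pontryagin numbers are linear forms on $\Gamma(N)\otimes\Q$. By Novikov additivity, $s_{m}(\varphi)=\sign(E_{\varphi})=0$.

Every polynomial $f$ of weight $m$ can be written uniquely as
\begin{equation}\label{eq:decomp}
f=f_{0}+\sum_{i=b+1}^{m}f_{i}\,\ell_{i}+\beta\,\ell_{a}^{2}.
\end{equation}
Here $f_{0},f_{i}\in\Q[\ell_{1},\dots,\ell_{b}]$ have weights $m$ and $m-i$, and $\beta\in\Q$. The last term is present only for even $m$. Indeed, two factors of index greater than $b$ have total weight at least $2b+2$, which is $m$ for even $m$ and $m+1$ for odd $m$.

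\begin{proposition}\label{prop:numbers}
Let $N$ be a model fibre and $c=c(N)$. For $f$ as in \eqref{eq:decomp},
\[
f[E_{\varphi}]=f_{0}(c)\,t+\sum_{i=b+1}^{m-1}f_{i}(c)\,s_{i}+\beta\,(2\sigma s_{a}-\sigma^{2}t),
\]
where the last term is omitted for odd $m$.
\end{proposition}

\begin{proof}
All terms but the last follow from \eqref{eq:low} and $s_{m}=0$. Let $m=2a$. The class $\ell_{a}-\sigma x^{a}$ restricts to zero on $F$, and hence on both halves of $E_{\varphi}$. Its square is therefore zero, which gives $\ell_{a}^{2}[E_{\varphi}]=2\sigma s_{a}-\sigma^{2}t$.
\end{proof}

\section{The surgery obstruction and the smoothing obstruction}\label{sec:obstr}

Throughout this section $N$ is a model fibre. We show that the forms $t,s_{b+1},\dots,s_{m-1}$ can be prescribed independently (Theorem~\ref{thm:indep}). We then determine which elements of $\Gamma(N)\otimes\Q$ come from smooth bundles (Theorem~\ref{thm:smooth}).

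\subsection{Evaluation of the surgery obstruction}
We begin with the homotopically trivial block bundles. The computation follows \cite[\S3 and \S5]{MS26}.

\begin{lemma}\label{lem:trivial}
The form $t$ vanishes on the image of $\Str(N\times\D^{d})$ in $\Gamma(N)$, and $s_{b+1},\dots,s_{m-1}$ are linearly independent on this image. Moreover, $\Str(N\times\D^{d-1})$ is finite.
\end{lemma}

\begin{proof}
Put $X=N\times\D^{d}$. By duality, $H^{4i}(X,\partial X)$ is one-dimensional for $b+1\leq i\leq m$ and zero otherwise. For a normal invariant with underlying stable bundle $\xi$ over $X/\partial X$, set
\[
y_{i}:=\langle\ell_{i}(\xi)\,x^{m-i},[X,\partial X]\rangle .
\]
The space $X/\partial X$ is a suspension, so products of its reduced cohomology classes vanish. Since $G/O\to BSO$ is a rational equivalence, $y_{b+1},\dots,y_{m}$ are linear coordinates on $\Nor(X)\otimes\Q$.

Let $W\to X$ be a representing normal map. Replacing $X\subset F\times\s^{d}$ by $W$ gives a closed manifold $\widehat W$ with a degree-one map to $F\times\s^{d}$. Its $\mathcal L$-class is the pullback of
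\[
\mathcal L(F)\,\mathcal L(\xi)^{-1}=\mathcal L(F)\,(2-\mathcal L(\xi)).
\]
Hence $x^{m}[\widehat W]=0$, and
\begin{equation}\label{eq:triangular}
(\ell_{i}\,x^{m-i})[\widehat W]=-\bigl(y_{i}+c_{1}y_{i-1}+\dots+c_{i-b-1}\,y_{b+1}\bigr),\qquad b+1\leq i\leq m .
\end{equation}
This system of linear forms is triangular, so the forms are independent. The last of them is eight times the surgery obstruction. The others therefore remain independent on the kernel of the surgery obstruction.

By \eqref{eq:surgery}, an element of this kernel is represented by a homotopy equivalence $W\to X$ which is a diffeomorphism on the boundary. The $h$-cobordism theorem identifies $W$ with $N\times\D^{d-1}\times[0,1]$. The boundary identification then defines the image $\varphi\in\Gamma(N)$ of this structure, and $\widehat W\cong E_{\varphi}$. This proves the first assertion.

By \eqref{eq:triangular}, the map $\Nor(X)\to L_{4m}(\Z)\cong\Z$ has finite cokernel. The group $\Nor(N\times\D^{d-1})$ is finite, because the cohomology of $N\times\D^{d-1}$ relative to its boundary lies in odd degrees. The second assertion now follows from \eqref{eq:surgery}.
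\end{proof}

\begin{theorem}\label{thm:indep}
The forms $t,s_{b+1},\dots,s_{m-1}$ on $\Gamma(N)\otimes\Q$ are linearly independent.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:trivial}, it suffices to find $\varphi$ with $t(\varphi)\neq0$.

Put $r=m-a$, so that $d+j=4r$ and $r\leq a+1$. Choose a map
\[
\gamma\colon(\D^{d-1}\times\D^{j},\partial)\to(Sp(a+1),1)
\]
of infinite order in $\pi_{4r-1}(Sp(a+1))$, and extend it by $1$ over $\partial(\D^{d}\times\D^{j})$. It defines a quaternionic vector bundle over $\s^{4r}$ whose $r$-th symplectic Pontryagin class $q_{r}$ is nonzero. The associated projective bundle is
\[
P=\HP^{a}\cup_{\gamma}(\HP^{a}\times\D^{d}\times\D^{j}).
\]
In its cohomology $x^{a+1}=\pm q_{r}x^{a+1-r}$. Hence $x^{m}[P]=\pm(q_{r}x^{a})[P]\neq0$.

Next we choose $v\colon(N,\partial N)\to(\D^{j},\partial\D^{j})$ such that $(h,v)\colon N\to\HP^{a}\times\D^{j}$ has degree $\pm1$. For $j=0$ there is nothing to choose. For $j=2$, extend over $N$ a map $\partial N\to\s^{1}$ which represents a generator of
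\[
H^{1}(\partial N;\Z)\cong H^{2}(N,\partial N;\Z)\cong\Z .
\]
The degree is then $\pm1$ by Lefschetz duality.

For $w\in\D^{d-1}$ define $h_{w}\colon N\to\HP^{a}$ by
\[
h_{w}(z)=\gamma(w,v(z))\cdot h(z).
\]
We have $h_{w}(z)=h(z)$ if $z\in\partial N$ or $w\in\partial\D^{d-1}$. Since $h$ is a homotopy equivalence, there is a unique class $g=(g_{w})\in\pi_{d-1}(\hAut_{\partial}(N))$ such that $(h\circ g_{w})$ is homotopic to $(h_{w})$ relative to these boundaries. The assignment $\gamma\mapsto g$ is additive. By \eqref{eq:block} and the finiteness statement of Lemma~\ref{lem:trivial}, we may replace $\gamma$ by a nonzero multiple and assume that $g$ is the image of some $\varphi\in\Gamma(N)$.

Now $E_{\varphi}\simeq F\cup_{g}(F\times\D^{d})$. Map this space to $P$ as follows. On $F$ use $h\rho$. On $N\times\D^{d}$ use $(z,w)\mapsto(h(z),w,v(z))$. If $m$ is odd, use $(z,w)\mapsto h\rho(z)$ on $N'\times\D^{d}$. After inserting the homotopy between $(h\circ g_{w})$ and $(h_{w})$, these maps fit together. The resulting map $E_{\varphi}\to P$ preserves $x$, and up to sign it has the same degree as $(h,v)$. Thus $t(\varphi)=\pm x^{m}[P]\neq0$.
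\end{proof}

\subsection{Concordances of the model fibres}
In this subsection we show that smooth bundles have codimension at most one in $\Gamma(N)\otimes\Q$. We write $I=[0,1]$, and $C(X)$ for the concordance group of a compact manifold $X$. For a compact submanifold $Y\subseteq X$ meeting $\partial X$ transversely, $CE(Y,X)$ is the space of concordance embeddings $Y\times I\to X\times I$ which are standard near $Y\times\{0\}$ and $(Y\cap\partial X)\times I$. We use the following two results.

\begin{theorem}[{Goodwillie--Krannich--Kupers \cite[Theorem~A]{GKK}}]\label{thm:GKK}
Let $\dim X=n$, and suppose that $Y$ is built from a collar on $Y\cap\partial X$ by attaching handles of index at most $p$, where $p\leq n-3$. Then the stabilization map $CE(Y,X)\to CE(Y\times I,X\times I)$ is $(2n-p-5)$-connected.
\end{theorem}

\begin{theorem}[{Kupers--Randal-Williams \cite[Theorem~A]{KRW}}]\label{thm:KRW}
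Let $n\geq6$ be even and $q\leq2n-10$. Then $\pi_{q}(B\Diff_{\partial}(\D^{n}))\otimes\Q$ is $\Q$ if $q\geq n-1$ and $q\equiv n-1\pmod 4$, and is zero otherwise.
\end{theorem}

We also need the smooth Whitehead space $\Wh(X)$. The stable concordance space of $X$ is naturally equivalent to $\Omega^{2}\Wh(X)$, and Waldhausen's algebraic $K$-theory splits naturally as $A(X)\simeq\Omega^{\infty}\Sigma^{\infty}(X_{+})\times\Wh(X)$; see \cite{WJR13}. The following calculation is essentially due to Burghelea \cite{Bur79}.

\begin{lemma}\label{lem:Wh}
We have $\pi_{q}(\Wh(N),\Wh(*))\otimes\Q=0$ for $q\leq d$.
\end{lemma}

\begin{proof}
The map $N\to\HP^{\infty}$ is $(4a+3)$-connected, and hence so is $A(N)\to A(\HP^{\infty})$ \cite[\S2]{Wal78}. It is thus an isomorphism on $\pi_{q}$ for $q\leq4a+2$, and in particular for $q\leq d$.

By Goodwillie's theorem \cite{Goo86}, $\pi_{q}(A(\HP^{\infty}),A(*))\otimes\Q$ is the reduced cyclic homology in degree $q-1$ of the algebra $C_{*}(\Omega\HP^{\infty};\Q)\simeq\Lambda[\varepsilon]$, where $|\varepsilon|=3$. The reduced cyclic complex has the basis $\varepsilon^{\otimes r}$, $r\geq1$, in degrees $4r-1$. So for $q\leq d$, the group $\pi_{q}(A(N),A(*))\otimes\Q$ has the same dimension as $\widetilde H_{q}(N;\Q)$. The splitting of $A(N)$ gives the result.
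\end{proof}

Let $\D^{d}\subset\operatorname{int}N$ be a slightly shrunken $0$-handle, and put $N_{r}=N\times I^{r}$ and $D_{r}=\D^{d}\times I^{r}$.

\begin{lemma}\label{lem:conc}
For $r\geq0$ and $1\leq q\leq d-2$, we have $\pi_{q}(C(N_{r}),C(D_{r}))\otimes\Q=0$.
\end{lemma}

\begin{proof}
Let $Y=N\setminus\operatorname{int}\D^{d}$. Isotopy extension gives fibre sequences
\[
C(D_{r})\to C(N_{r})\to CE(Y\times I^{r},N_{r}),
\]
compatible with stabilization. The dual handle decomposition builds $Y$ from $\partial N$ with handles of index at most $d-4$. So Theorem~\ref{thm:GKK} applies to $Y\times I^{r}\subset N_{r}$ with $n=d+r$ and $p=d+r-4$, and the stabilization map is $(d+r-1)$-connected.

For $q\leq d-2$, the group $\pi_{q}(C(N_{r}),C(D_{r}))$ therefore equals its stable value, which is $\pi_{q+2}(\Wh(N),\Wh(*))$. Now apply Lemma~\ref{lem:Wh}.
\end{proof}

\begin{proposition}\label{prop:codim}
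The image of $\pi_{d}(B\Diff_{\partial}(N))\otimes\Q$ has codimension at most one in $\Gamma(N)\otimes\Q$.
\end{proposition}

\begin{proof}
Write $\mathcal Q(X)=\bDiff_{\partial}(X)/\Diff_{\partial}(X)$, which is a connected space. The cokernel in question embeds in $\pi_{d-1}(\mathcal Q(N))\otimes\Q$.

Compare the fibre sequence $\Diff_{\partial}(X\times I)\to C(X)\to\Diff_{\partial}(X)$ with its block analogue, whose middle term is contractible. This gives the fibre sequence underlying Hatcher's spectral sequence \cite[\S2]{Hat78},
\[
\mathcal Q(X\times I)\to BC(X)\to\mathcal Q(X),
\]
which is natural for embeddings of codimension zero. For $X=N_{r}$ and $X=D_{r}$, the group $C(X)$ is connected by Cerf's theorem \cite{Cer70}, so $\mathcal Q(X)$ is simply connected.

Set $R_{q}(r)=\pi_{q}(\mathcal Q(N_{r}),\mathcal Q(D_{r}))\otimes\Q$, so that $R_{1}(r)=0$. For $q\geq2$ we have exact sequences
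\[
\pi_{q-1}(C(N_{r}),C(D_{r}))\otimes\Q\to R_{q}(r)\to R_{q-1}(r+1).
\]
By Lemma~\ref{lem:conc} and induction on $q$, we obtain $R_{q}(r)=0$ for all $r$ and all $q\leq d-1$. In particular,
\[
\pi_{d-1}(\mathcal Q(\D^{d}))\otimes\Q\to\pi_{d-1}(\mathcal Q(N))\otimes\Q
\]
is surjective. The groups $\pi_{q}(B\bDiff_{\partial}(\D^{d}))\cong\Theta_{d+q}$ of homotopy spheres are finite, so the source is $\pi_{d-1}(B\Diff_{\partial}(\D^{d}))\otimes\Q$. Since $d\geq10$, we have $d-1\leq2d-10$, and this group is $\Q$ by Theorem~\ref{thm:KRW}.
\end{proof}

\subsection{The kernel of the smoothing obstruction}
By Proposition~\ref{prop:codim}, a single nontrivial linear relation satisfied by smooth bundles will characterize them. We use the relation $p_{m}=e^{2}$ for oriented vector bundles of rank $2m$. It was used to distinguish block bundles from smooth bundles in \cite{RW17}. Define
\[
\delta(\varphi):=p_{m}[E_{\varphi}]-\mu\,t(\varphi),\qquad
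\mu:=\begin{cases}a^{2}-1,& m\text{ even},\\ 0,& m\text{ odd}.\end{cases}
\]

\begin{lemma}\label{lem:euler}
The form $\delta$ vanishes on the image of $\pi_{d}(B\Diff_{\partial}(N))$.
\end{lemma}

\begin{proof}
Let $\pi\colon E=E_{\varphi}\to\s^{d}$ be the smooth bundle, $e$ the Euler class of its vertical tangent bundle, and $\iota$ the pullback of the orientation class of $\s^{d}$. Since $\s^{d}$ is stably parallelizable, $p_{m}(E)=e^{2}$.

Suppose that $m$ is odd. Then $E$ is the union of two bundles with fibres $N$ and $N'$, both trivialized near their common boundary. Since $H^{d}(N)=0$, the Wang sequence shows that $e$ restricts to a multiple of $\iota$ on each of them. Evaluating on a constant section in the boundary shows that both multiples are zero. Hence $e^{2}=0$.

Suppose that $m=2a$. By the Leray--Hirsch theorem, $H^{*}(E)$ is free over $\Q[\iota]/(\iota^{2})$ with basis $1,x,\dots,x^{a}$. For degree reasons $x^{a+1}$ is a multiple of $\iota x$. As $(\iota x^{a})[E]=1$, we get
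\[
x^{a+1}=t\,\iota x,\qquad t=t(\varphi).
\]
Let $z_{0},\dots,z_{a}$ be the dual basis for the pairing $(z,z')\mapsto\pi_{!}(zz')$. The diagonal in $E\times_{\s^{d}}E$ is Poincar\'e dual to $\sum_{i}x^{i}\times z_{i}$, and its normal bundle is the vertical tangent bundle. Thus $e=\sum_{i}x^{i}z_{i}$, and so $\pi_{!}(ez)$ is the trace of multiplication by $z$.

Taking $z=1$ gives $e=(a+1)x^{a}+u\iota$ for some $u\in\Q$. Multiplication by $x^{a}$ has trace $at\iota$, so taking $z=x^{a}$ gives $(a+1)t+u=at$. Hence $u=-t$, and
\[
e^{2}[E]=(a+1)^{2}t-2(a+1)t=(a^{2}-1)\,t. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $N$ be a model fibre with $c_{1}\neq0$. Then the image of $\pi_{d}(B\Diff_{\partial}(N))\otimes\Q$ in $\Gamma(N)\otimes\Q$ is the hyperplane $\operatorname{Ker}\delta$.
\end{theorem}

\begin{proof}
Let $\theta$ be the coefficient of $\ell_{1}\ell_{m-1}$ in $p_{m}$. By Lemma~\ref{lem:theta}, $\theta\neq0$. Expand $\delta$ by Proposition~\ref{prop:numbers}. Since $m-1>a$, the coefficient of $s_{m-1}$ is $\theta c_{1}\neq0$. Hence $\delta\neq0$ by Theorem~\ref{thm:indep}. The image lies in $\operatorname{Ker}\delta$ by Lemma~\ref{lem:euler}, and has codimension at most one by Proposition~\ref{prop:codim}. The two subspaces therefore coincide.
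\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We now let the model fibre vary, and deduce the two theorems of the introduction.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\emph{The case $k=2m$.} Let $f$ be a polynomial of weight $m$ which vanishes on $\Fib_{2m}^{4m}$. We must show that $f$ is a multiple of $\ell_{m}$.

Let $N$ be a model fibre with $c_{1}\neq0$. By Theorem~\ref{thm:smooth}, the form $\varphi\mapsto f[E_{\varphi}]$ vanishes on $\operatorname{Ker}\delta$, so it equals $\lambda\delta$ for some $\lambda\in\Q$. By Theorem~\ref{thm:indep} we may compare coefficients in Proposition~\ref{prop:numbers}. If $\theta'$ is the coefficient of $\ell_{1}\ell_{m-1}$ in $f$, the coefficients of $s_{m-1}$ give $\theta'c_{1}=\lambda\theta c_{1}$. Hence $\lambda=\theta'/\theta$ does not depend on $N$.

Put $f'=f-\lambda p_{m}$, and let $f'_{0},f'_{i},\beta'$ be its components in \eqref{eq:decomp}. Then
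\begin{equation}\label{eq:final}
f'[E_{\varphi}]=-\lambda\mu\,t(\varphi)
\end{equation}
for all model fibres $N$ with $c_{1}\neq0$ and all $\varphi\in\Gamma(N)$. By Proposition~\ref{prop:dense}, the points $c(N)$ with $c_{1}\neq0$ are Zariski dense in $\Q^{b}$. Comparing coefficients in \eqref{eq:final} therefore gives identities of polynomials.

Suppose that $m$ is odd, so that $\mu=0$. The identities are $f'_{0}=0$ and $f'_{i}=0$ for $b<i<m$. Thus
\[
f=f'_{m}\ell_{m}+\lambda p_{m},\qquad f'_{m}\in\Q.
\]
By Lemma~\ref{lem:CP}(a), there is a smooth bundle over $\s^{2m}$ on which $p_{m}$ is nonzero. Both $f$ and $\ell_{m}$ vanish on it, so $\lambda=0$.

Suppose that $m=2a$. The identities are
\[
f'_{i}=0\quad(a<i<m),\qquad f'_{a}+2\sigma\beta'=0,\qquad f'_{0}-\sigma^{2}\beta'=-\lambda\mu .
\]
The polynomials $f'_{a}$ and $f'_{0}$ are homogeneous of positive weight, so they have no constant term. It follows that $f'_{a}=f'_{0}=0$, $\sigma\beta'=0$ and $\lambda\mu=0$. Since $\mu\neq0$, we obtain $\lambda=0$ and
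\[
f=f'_{m}\ell_{m}+\beta'\ell_{a}^{2}.
\]
If $a$ is even, then $\sigma=1$ and $\beta'=0$. If $a$ is odd, Lemma~\ref{lem:CP}(b) provides a smooth bundle over $\s^{2m}$ on which $\ell_{a}^{2}$ is nonzero, and again $\beta'=0$.

\smallskip
\emph{The case $k<2m$.} Let $E\to\s^{2m}$ be a smooth bundle with fibre $F$, and let $Y$ be a closed connected oriented $2m$-manifold. Let $E_{Y}$ be the pullback of $E$ along a degree-one map $Y\to\s^{2m}$ which is constant outside a small disc. This map is bordant to the disjoint union of the identity of $\s^{2m}$ and a constant map on $Y$. Pulling $E$ back over the bordism gives
\begin{equation}\label{eq:pullback}
[E_{Y}]=[E]+[F\times Y]\quad\text{in }\Omega_{4m}.
\end{equation}
For $Y=\s^{k}\times\s^{2m-k}$ the last term is zero, and $E_{Y}$ fibres over $\s^{k}$. Hence $\Fib_{2m}^{4m}\subseteq\Fib_{k}^{4m}$, and the previous case applies.

\smallskip
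\emph{The case $k>2m$.} A $4m$-dimensional bundle over $\s^{k}$ has a vertical tangent bundle of rank less than $2m$, so $p_{m}$ vanishes on $\Fib_{k}^{4m}$. By Lemma~\ref{lem:theta}, $p_{m}$ is not a multiple of $\ell_{m}$. Some class of signature zero therefore lies outside $\Fib_{k}^{4m}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:HP}}]
Take $m=2a\geq6$. By \cite{Sma62}, $N$ is a model fibre, and $p_{1}(N)=3c_{1}x$ gives $c_{1}\neq0$. The equation in the statement does not depend on the orientation or on the sign of $x$, and it says that $\delta(\varphi)=0$. The result follows from Theorem~\ref{thm:smooth}.
\end{proof}

\section{Bundles with a prescribed base or a fixed fibre}\label{sec:appl}

Both applications follow from the case $k=2m$ of Theorem~\ref{thm:main} together with \eqref{eq:pullback}.

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:base}}]
Represent a nonzero multiple of the given class by a bundle $E\to\s^{2m}$ with fibre $F$. Let $Y=B\times\s^{2m-\dim B}$ if $\dim B<2m$, and $Y=B$ otherwise. The disjoint union of $E_{Y}$ and $(-F)\times Y$ fibres over $Y$, and hence over $B$. By \eqref{eq:pullback} it is cobordant to $E$.

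A linear form which vanishes on all bundles over $B$ thus vanishes on the kernel of the signature, and so is a multiple of the signature.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:fibre}}]
Choose bundles $E_{1},\dots,E_{r}$ over $\s^{2m}$ whose classes span $\Fib_{2m}^{4m}$. After passing to components, we may assume that their fibres $F_{i}$ are connected. Let $Y=\s^{k}\times\s^{2m-k}$. Then $(E_{i})_{Y}$ is cobordant to $E_{i}$, and it is a bundle over $\s^{k}$ with the connected fibre $M_{i}=F_{i}\times\s^{2m-k}$. The map $Y\to\s^{2m}$ is constant on $\s^{k}\times D$ for some disc $D$, so this bundle contains a trivial disc bundle of codimension zero.

Put $M=M_{1}\mathbin{\#}\cdots\mathbin{\#}M_{r}$. Form the fibrewise connected sum of $(E_{i})_{Y}$ with the product bundles $M_{l}\times\s^{k}$, $l\neq i$. Since these products bound, the result is an $M$-bundle cobordant to $E_{i}$. The image of the homomorphism $\pi_{k}(B\Diff^{+}(M))\to\Omega_{4m}$ therefore has finite index in the kernel of the signature.

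The last assertion follows because the value of $\kappa_{f}$ on a bundle $E\to\s^{k}$ is $f[E]$.
\end{proof}

\appendix
\section{Two lemmas on the Hirzebruch class}\label{sec:app}

This appendix supplies the two non-vanishing statements used in Sections~\ref{sec:obstr} and~\ref{sec:proofs}.

\begin{lemma}\label{lem:theta}
For $m\geq3$, the coefficient $\theta$ of $\ell_{1}\ell_{m-1}$ in $p_{m}\in\Q[\ell_{1},\ell_{2},\dots]$ is nonzero.
\end{lemma}

\begin{proof}
Let $h_{i}$ be the coefficient of $p_{i}$ in $\ell_{i}$, and let $B_{i}>0$ be the Bernoulli numbers. By \cite[Problem~19-C]{MS74} and Euler's formula for $\zeta(2i)$,
\[
h_{i}=\frac{2^{2i}(2^{2i-1}-1)B_{i}}{(2i)!}=\Bigl(\frac{2}{\pi}\Bigr)^{2i}\eta(2i),
\qquad\eta(s)=\sum_{n\geq1}\frac{(-1)^{n-1}}{n^{s}} .
\]
Multiplicativity, applied to $(1+p_{1})(1+p_{m-1})$, shows that the coefficient of $p_{1}p_{m-1}$ in $\ell_{m}$ is $h_{1}h_{m-1}-h_{m}$. The only other monomial in the $\ell_{i}$ which contains $p_{1}p_{m-1}$ is $\ell_{1}\ell_{m-1}$. The coefficient of $\ell_{m}$ in $p_{m}$ is $1/h_{m}$, so
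\[
\theta\,h_{1}h_{m-1}=1-\frac{h_{1}h_{m-1}}{h_{m}}=1-\frac{\eta(2)\,\eta(2m-2)}{\eta(2m)} .
\]
This is positive, because $\eta(2m-2)<1$ and $\eta(2)=\pi^{2}/12<15/16<\eta(2m)$.
\end{proof}

\begin{lemma}\label{lem:CP}
Let $m\geq2$. Let $E\to\s^{2m}$ be the $\CP^{m}$-bundle associated with a complex vector bundle $V$ of rank $m+1$ whose $m$-th Chern class is nonzero.
\begin{enumerate}
\item[(a)] We have $p_{m}[E]\neq0$.
\item[(b)] If $m=2a$ with $a$ odd, then $\ell_{a}^{2}[E]\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Such a bundle $V$ exists by Bott periodicity. Write its $m$-th Chern class as $q\iota$, with $q\neq0$, and let $y$ be the first Chern class of $\mathcal O(1)$. Then $y^{m+1}=-q\iota y$ and $(\iota y^{m})[E]=1$, so $y^{2m}[E]=-q$.

The sum of the vertical tangent bundle and a trivial line is $V\otimes\mathcal O(1)$. The vertical Euler class is therefore $e=(m+1)y^{m}+q\iota$, and
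\[
p_{m}[E]=e^{2}[E]=-(m+1)^{2}q+2(m+1)q=-(m^{2}-1)q .
\]
This proves (a).

For (b), write $R(z)=\log(z/\tanh z)=\sum_{i\geq1}r_{i}z^{2i}$. The only nonzero power sum of positive degree in the Chern roots of $V$ is the $m$-th, and it equals $-mq\iota$ since $m$ is even. Taylor expansion gives
\[
\log\mathcal L(E)=(m+1)R(y)-mq\iota\,\frac{R^{(m)}(y)}{m!}.
\]
As $\sign(\CP^{m})=1$, we obtain $\ell_{a}(E)=y^{m}-mqr_{a}\iota$. Hence
\[
\ell_{a}^{2}[E]=-q\,(1+2m\,r_{a}).
\]
Finally, $zR'(z)=1-2z/\sinh 2z$, and the even Taylor coefficients of $z/\sin z$ are positive. So $r_{a}$ has the sign $(-1)^{a-1}$. For odd $a$ this gives $1+2mr_{a}>0$, which proves (b).
\end{proof}

\end{document}
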